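\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thh}{Theorem}[section]
\newtheorem{df}[thh]{Definition}
\newtheorem{lem}[thh]{Lemma}
\newtheorem{prop}[thh]{Proposition}

\newcommand{\der}{\partial}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OX}{\mathcal{O}_{X}}
\newcommand{\Ox}{\mathcal{O}_{X,x}}
\newcommand{\KF}{K_{\FF}}

\title{Wronskians and Bonnet's theorem \\ on minimal invariant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\FF$ be a set of algebraic vector fields on an irreducible complex affine variety. A theorem of P.~Bonnet states that the smallest invariant subvariety through a very generic point is the closure of a fibre of a single rational map, whose components are first integrals of $\FF$. We prove this theorem by linear algebra. We first observe that regular functions which are linearly independent over the field of first integrals remain linearly independent over $\CC$ on a very generic minimal invariant variety. Applied to monomials, this gives both the dimension of these varieties and their equations. An example closes the paper.
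\end{abstract}

\section{Introduction}

Let $X\subseteq\CC^N$ be an irreducible closed subvariety of dimension $n$, with coordinate ring $\OX$ and function field $K$. We write $z_1,\dots,z_N\in\OX$ for the coordinate functions. Fix a set $\FF$ of $\CC$-derivations of $\OX$. When $\FF$ is closed under the Lie bracket, it is an algebraic foliation in the sense of \cite{Bo}, but we will not need this assumption. The derivations extend to $K$, and the rational first integrals form, together with the constants, the field
$$
\KF=\{c\in K,\ \der(c)=0 \text{ for all } \der\in\FF\}.
$$
Call an ideal $I$ of $\OX$ \emph{stable} if $\der(I)\subseteq I$ for all $\der\in\FF$. Sums of stable ideals are stable, so the following definition, taken from \cite{Bo}, makes sense.

\begin{df}
For $x\in X$, let $I(\FF,x)$ be the largest stable ideal whose elements vanish at $x$. Its zero set $V(\FF,x)$ is the minimal invariant variety of $x$. We put $n_{\FF}(x)=\dim V(\FF,x)$.
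\end{df}

At a smooth point where a foliation is regular, this recovers the Zariski closure of the leaf. Gomez-Mont showed in \cite{G-M} that if all the leaves are algebraic, then their closures are generically the fibres of a rational map. Bonnet removed the hypothesis on the leaves in Theorems 1.3 and 1.4 of \cite{Bo}, which we now state. A property holds at a \emph{very generic} point if it holds on a countable intersection of non-empty Zariski open sets. Such an intersection is non-empty, by Baire's theorem. Throughout the paper we set
$$
p=\operatorname{trdeg}(K/\KF).
$$

\begin{thh}[Bonnet] \label{dimension}
One has $n_{\FF}(x)\leq p$ at every point $x$ of $X$, with equality when $x$ is very generic. The level sets of $n_{\FF}$ lie in the $\sigma$-algebra generated by the Zariski open sets.
\end{thh}

Thus $p$ is the maximum of $n_{\FF}$, which is how it is defined in \cite{Bo}. The main theorem is the following.

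\begin{thh}[Bonnet] \label{fibration}
The field $\KF$ has transcendence degree $n-p$ over $\CC$. There are an irreducible variety $Y$ of dimension $n-p$ and a dominant rational map $F:X\dashrightarrow Y$, with $F^*\CC(Y)=\KF$, such that
$$
\overline{F^{-1}(F(x))}=V(\FF,x)\qquad\text{for very generic } x\in X.
$$
\end{thh}

Here the fibre is taken in the domain of definition of $F$, and the bar denotes Zariski closure in $X$.

The proof in \cite{Bo} builds $F$ out of the varieties $V(\FF,x)$. It shows that they are irreducible by means of a contact order, and controls their dimension with Hilbert polynomials. It then studies the family they form in $X\times X$, using Chevalley's theorem, Hausdorff dimension and Stein factorization. Finally it cuts them with a transversal subvariety $H$ and maps $X$ to a symmetric power of $H$. This is the only proof of the full statement that we know of, and later papers such as \cite{Ab} and \cite{BP} refer to it.

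Two related results have other proofs. The analogue for rational self-maps is due to Amerik and Campana \cite{AC}, and for semigroups of such maps to Bell, Ghioca and Reichstein \cite{BGR}. The latter authors also pass through the family of orbit closures, with generic flatness and the Hilbert scheme. For the special case $\KF=\CC$, there is an elementary argument of Bell, Launois, Le\'on S\'anchez and Moosa (see \cite{BLLM}, Lemma 3.1 and Theorem 3.2, the latter being stated for Poisson algebras). In that case $Y$ is a point, so there is no family of fibres to identify.

Our proof never considers the $V(\FF,x)$ as a family, and does not use their irreducibility. We choose a maximal $\KF$-linearly independent family of monomials, so that each regular function is a sum
$$
f=c_1e_1+\dots+c_me_m
$$
of such monomials $e_i$ with coefficients $c_i\in\KF$. A Wronskian shows that the $e_i$ are $\CC$-linearly independent modulo $I(\FF,x)$ when $x$ is very generic. Hence, if $f$ lies in $I(\FF,x)$, all the $c_i$ vanish at $x$. They then vanish on the whole fibre through $x$, and so does $f$. This is the difficult inclusion in Theorem \ref{fibration}.

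The ingredients are not new. The description of $I(\FF,x)$ by iterated derivatives, and the matrix that it leads to, appear in Lemmas 2.1 and 3.1 of \cite{Bo}. For one vector field, the minors of this matrix generate the extactic ideals of Pereira \cite{Pe}, who used such determinants to detect first integrals and to reprove the result of Gomez-Mont. Lemma \ref{wronskian} is the classical Wronskian criterion (see \cite{Ko}, Chapter II, for commuting derivations), proved by the shortest-relation argument of Artin. Defining $F$ by the field $\KF$ is standard (see \cite{BP}, Proposition 2.1), and equations with invariant coefficients occur in the proof of Rosenlicht's theorem on rational quotients (see \cite{PV}, Chapter 2). What we add is the remark that the Wronskian criterion, applied to a monomial basis over $\KF$, yields both theorems directly.

Everything we need about derivations is proved below. Besides the Nullstellensatz and the basic properties of transcendence degree, we use two textbook facts.
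\begin{itemize}
\item[(A)] Every field between $\CC$ and $K$ is finitely generated over $\CC$ (see \cite{Bou}, Chapter V, \S14).
\item[(B)] If $I$ is a proper ideal of $\OX$, the dimension of its zero set is the largest number of coordinates $z_i$ that are algebraically independent over $\CC$ modulo $I$ (see \cite{CLO}, Chapter 9, \S5).
\end{itemize}

\section{The Wronskians attached to $\FF$}

This section compares linear independence over $\KF$ with linear independence modulo $I(\FF,x)$. Let $\DD$ be the set of all composites $\der_1\circ\dots\circ\der_k$ of elements of $\FF$, including the identity ($k=0$). These operators are $\KF$-linear on $K$. They preserve $\OX$ and each local ring $\Ox\subseteq K$. For $x\in X$, put
$$
J_x=\{f\in\Ox,\ D(f)(x)=0\text{ for all } D\in\DD\}.
$$

\begin{lem} \label{ideal}
The set $J_x$ is an ideal of $\Ox$, and $J_x\cap\OX=I(\FF,x)$. If $c\in\KF$ is regular at $x$, then $c-c(x)\in J_x$.
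\end{lem}

\begin{proof}
By the Leibniz rule, $D(gf)$ is a sum of products $D'(g)D''(f)$ with $D',D''\in\DD$, so $J_x$ is an ideal. The elements of $J_x\cap\OX$ vanish at $x$, and this ideal is stable because $D\circ\der\in\DD$ for $D\in\DD$ and $\der\in\FF$. Any stable ideal vanishing at $x$ is preserved by $\DD$, hence lies in $J_x$. So $J_x\cap\OX=I(\FF,x)$. Finally, $c-c(x)$ vanishes at $x$ and is killed by every element of $\FF$.
\end{proof}

To $f_1,\dots,f_m\in\OX$ we attach the matrix $W=(D(f_j))$, whose rows are indexed by $D\in\DD$ and whose columns are indexed by $j$. Its $m\times m$ minors are regular functions on $X$, which we call the \emph{Wronskians} of $f_1,\dots,f_m$.

\begin{lem} \label{wronskian}
The functions $f_1,\dots,f_m$ are linearly dependent over $\KF$ if and only if all their Wronskians are zero.
\end{lem}

\begin{proof}
The Wronskians are all zero if and only if the system
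\begin{equation} \label{system}
\sum_j c_j\,D(f_j)=0\qquad (D\in\DD)
\end{equation}
has a non-zero solution $c\in K^m$. Any linear relation over $\KF$ is a solution, since every $D$ is $\KF$-linear.

Conversely, take a non-zero solution $c$ with as few non-zero entries as possible, scaled so that one entry is $1$. Let $\der\in\FF$. Apply $\der$ to the equation indexed by $D$ and subtract the equation indexed by $D\circ{\rm id}$ composed on the left with $\der$, that is, by $\der\circ D$. This gives $\sum_j\der(c_j)D(f_j)=0$. Thus $(\der(c_j))_j$ is a solution of (\ref{system}) with fewer non-zero entries than $c$, and it must be zero. So the $c_j$ lie in $\KF$, and the equation indexed by the identity is the required relation.
\end{proof}

For a finite or countable family $E$ of elements of $\OX$, define
$$
\Omega(E)=\{x\in X,\ E\text{ is linearly independent over $\CC$ modulo } I(\FF,x)\}.
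$$

\begin{prop} \label{key}
If $E$ is linearly independent over $\KF$, then $\Omega(E)$ is a countable intersection of non-empty Zariski open sets. Otherwise $\Omega(E)$ is empty.
\end{prop}

\begin{proof}
The set $\Omega(E)$ is the intersection of the $\Omega(E')$ over the countably many finite subfamilies $E'$ of $E$. So we may assume that $E=(f_1,\dots,f_m)$. For $\lambda\in\CC^m$, Lemma \ref{ideal} says that $\sum\lambda_jf_j\in I(\FF,x)$ if and only if $W(x)\lambda=0$. Hence $\Omega(E)$ is the open set where at least one Wronskian does not vanish. Lemma \ref{wronskian} concludes the proof.
\end{proof}

\section{The dimension of the minimal invariant varieties}

We apply Proposition \ref{key} a first time, using that elements are algebraically independent exactly when their monomials are linearly independent.

\begin{proof}[Proof of Theorem \ref{dimension}]
For $S\subseteq\{1,\dots,N\}$, let $E_S$ be the family of monomials in the $z_i$, $i\in S$, indexed by their exponents. By (B), we have for every integer $q\geq 0$:
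$$
\{x\in X,\ n_{\FF}(x)\geq q\}=\bigcup_{|S|=q}\Omega(E_S).
$$
By Proposition \ref{key}, these sets belong to the $\sigma$-algebra generated by the Zariski open sets, and so do the level sets of $n_{\FF}$. Since $K=\KF(z_1,\dots,z_N)$, the integer $p$ is the largest size of a set $S$ for which $E_S$ is linearly independent over $\KF$. By the same proposition, the union above is empty for $q=p+1$, and contains every very generic point for $q=p$.
\end{proof}

\section{Proof of Theorem \ref{fibration}} \label{main}

We first define the map and the set of good points, and then check the two inclusions.

\medskip\noindent
\emph{The map.} By (A), we can write $\KF=\CC(F_1,\dots,F_s)$. Let $F=(F_1,\dots,F_s)$, and let $Y\subseteq\CC^s$ be the Zariski closure of its image. Then $Y$ is irreducible, $F:X\dashrightarrow Y$ is dominant, and $g\mapsto g\circ F$ is an isomorphism from $\CC(Y)$ onto $\KF$. In particular
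$$
\dim Y=\operatorname{trdeg}(\KF/\CC)=n-p.
$$
Fix a non-zero $b\in\OX$ such that all the $bF_j$ lie in $\OX$. The map $F$ is defined wherever $b\neq0$.

\medskip\noindent
\emph{The good points.} Among the monomials in $z_1,\dots,z_N$, choose a maximal family $E$ that is linearly independent over $\KF$. Each monomial $\mu$ is then a finite sum $\sum_{e\in E}(g_{\mu,e}\circ F)\,e$ with $g_{\mu,e}\in\CC(Y)$. Let $\theta$ be the set of points $x\in X$ such that:
\begin{itemize}
\item[(i)] $b(x)\neq 0$,
\item[(ii)] each of the countably many functions $g_{\mu,e}$ is regular at $F(x)$,
\item[(iii)] $x\in\Omega(E)$.
\end{itemize}
By the dominance of $F$ and Proposition \ref{key}, $\theta$ is a countable intersection of non-empty Zariski open sets. Fix $x\in\theta$ and put $\Phi=F^{-1}(F(x))$.

\medskip\noindent
\emph{The inclusion $\overline{\Phi}\subseteq V(\FF,x)$.} Let $f\in I(\FF,x)$. As $f$ is a $\CC$-linear combination of monomials, (ii) allows us to write
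\begin{equation} \label{expansion}
f=\sum_{i=1}^m (g_i\circ F)\,e_i,
\end{equation}
where the $e_i$ are distinct members of $E$ and the $g_i\in\CC(Y)$ are regular at $F(x)$. Reducing (\ref{expansion}) modulo $J_x$, we get from Lemma \ref{ideal}:
$$
\sum_{i=1}^m g_i(F(x))\,e_i\ \in\ J_x\cap\OX=I(\FF,x).
$$
By (iii), all the numbers $g_i(F(x))$ are zero. At any point $y\in\Phi$, the function $g_i\circ F$ is regular and takes the value $g_i(F(y))=g_i(F(x))=0$. So $f(y)=0$ by (\ref{expansion}).

\medskip\noindent
\emph{The inclusion $V(\FF,x)\subseteq\overline{\Phi}$.} The regular functions $h_j=b\,(F_j-F_j(x))$ lie in $J_x$ by Lemma \ref{ideal}. A common zero of the $h_j$ is either a zero of $b$ or a point of $\Phi$. So if $f\in\OX$ vanishes on $\Phi$, the Nullstellensatz gives an integer $r\geq1$ with
$$
(bf)^r\in(h_1,\dots,h_s)\subseteq J_x .
$$
By (i), $b$ is a unit of $\Ox$. Hence $f^r\in J_x\cap\OX=I(\FF,x)$, and $f$ vanishes on $V(\FF,x)$. This completes the proof. \qed

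\section{An example}

We finish by running the proof on the vector field considered in the last section of \cite{Bo}, namely
$$
\der=ux\frac{\der}{\der x}+vy\frac{\der}{\der y}
$$
on $\CC^4$ with coordinates $(u,v,x,y)$. Let $\FF=\{\der\}$, and let $E$ be the family of monomials $x^iy^j$. Each $e=x^iy^j$ satisfies $\der^k(e)=\ell^ke$, where $\ell=iu+jv$. For distinct $e_1,\dots,e_m\in E$, the first Wronskian is therefore given by a Vandermonde determinant:
\begin{equation} \label{vandermonde}
\det\left(\der^{k-1}(e_\alpha)\right)_{1\leq k,\alpha\leq m}=e_1\cdots e_m\prod_{\alpha<\beta}(\ell_\beta-\ell_\alpha).
\end{equation}
It is non-zero, so $E$ is linearly independent over $\KF$. If $c=P/Q\in\KF$ with $P,Q\in\CC[u,v][x,y]$, comparing coefficients in $P=cQ$ shows that $c\in\CC(u,v)$. Hence $\KF=\CC(u,v)$ and $p=2$.

In Section \ref{main} we can take $F=(u,v)$, $b=1$ and this family $E$. Conditions (i) and (ii) then hold everywhere, and
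$$
\theta=\Omega(E)=\{(u,v,x,y),\ xy\neq0\text{ and $u,v$ are linearly independent over }\mathbb{Q}\}.
$$
Indeed, no determinant (\ref{vandermonde}) vanishes at such a point. At any other point $a$, the matrix $(\der^k(e)(a))_{k\geq0,\,e\in E}$ has a zero column or two proportional columns. In that case $I(\FF,a)$ contains a non-zero polynomial in $x,y$, so $V(\FF,a)$ differs from the plane $F^{-1}(F(a))$. For this vector field, the set $\theta$ produced by the proof is thus exactly the set of points where the conclusion of Theorem \ref{fibration} holds.

\begin{thebibliography}{BLLM}

\bibitem[Ab]{Ab} R.~Abugaliev, {\it Characteristic foliation on hypersurfaces with positive Beauville-Bogomolov-Fujiki square}, arXiv:2102.02799 (2021).

\bibitem[AC]{AC} E.~Amerik, F.~Campana, {\it Fibrations m\'eromorphes sur certaines vari\'et\'es \`a fibr\'e canonique trivial}, Pure Appl. Math. Q. 4, no.~2, pp.~509--545 (2008).

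\bibitem[BGR]{BGR} J.~Bell, D.~Ghioca, Z.~Reichstein, {\it On a dynamical version of a theorem of Rosenlicht}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 17, pp.~187--204 (2017).

\bibitem[BLLM]{BLLM} J.~Bell, S.~Launois, O.~Le\'on S\'anchez, R.~Moosa, {\it Poisson algebras via model theory and differential-algebraic geometry}, J. Eur. Math. Soc. 19 (2017), arXiv:1406.0867.

\bibitem[Bo]{Bo} P.~Bonnet, {\it Minimal invariant varieties and first integrals for algebraic foliations}, Bull. Braz. Math. Soc. (N.S.) 37, no.~1, pp.~1--17 (2006). The numbering used here is that of arXiv:math/0602274.

\bibitem[Bou]{Bou} N.~Bourbaki, {\it Algebra II, Chapters 4--7}, Springer Verlag (1990).

\bibitem[BP]{BP} G.~S.~Barbosa, J.~V.~Pereira, {\it Unlikely intersections of codimension one foliations}, arXiv:2505.14873 (2025).

\bibitem[CLO]{CLO} D.~Cox, J.~Little, D.~O'Shea, {\it Ideals, varieties, and algorithms}, third edition, Springer Verlag (2007).

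\bibitem[G-M]{G-M} X.~Gomez-Mont, {\it Integrals for holomorphic foliations with singularities having all leaves compact}, Ann. Inst. Fourier 39, no.~2, pp.~451--458 (1989).

\bibitem[Ko]{Ko} E.~R.~Kolchin, {\it Differential algebra and algebraic groups}, Academic Press (1973).

\bibitem[Pe]{Pe} J.~V.~Pereira, {\it Vector fields, invariant varieties and linear systems}, Ann. Inst. Fourier 51, no.~5, pp.~1385--1405 (2001).

\bibitem[PV]{PV} V.~L.~Popov, E.~B.~Vinberg, {\it Invariant theory}, in Algebraic Geometry IV, Encyclopaedia Math. Sci. 55, Springer Verlag (1994).

\end{thebibliography}
\end{document}
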